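# Almost Sure Threshold of Synchronized Chaos in Unidirectionally Coupled Logistic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loss of complete synchronization in two unidirectionally coupled logistic maps, a standard test for measures of synchronized chaos, is analyzed rigorously. The master may be in any regime of single-band chaos, with Lyapunov exponent $\Lambda>0$. It is proved that almost all initial conditions synchronize if the coupling exceeds $1-e^{-\Lambda}$, and that almost none do if the coupling is below this value. Above the threshold, including the whole bubbling region, the tangential-angular synchronization coefficients are shown to tend to unity. They are also shown to be stable under weak noise of any distribution, parameter mismatch, and nonlinear distortion of the signal.

Deciding whether two coupled chaotic oscillators are synchronized, and to what degree, is a basic problem of nonlinear dynamics [1, 2]. A measure of synchronization is useful when its readings do not depend on the choice of initial conditions and survive small perturbations. These properties are usually checked by computation on a model system.

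Makarenko [3] proposed measures that compare the values, slopes and curvatures of two signals. In discrete time they can be written as follows. Put $\tilde x_k=(x_k-\bar x)/\bar x$, where the bar denotes the average over a record of length $N$. Let $X_k$ be $\tilde x_k$, or its first difference, or its second difference divided by $1+c_s(\tilde x_{k+1}-\tilde x_k)^2$, with a bounded scaling constant $c_s\ge0$. Form $Y_k$ from $y_k$ in the same way. The three choices give the coefficients $\delta_f,\delta_\alpha,\delta_\varphi$:

$$\delta=\frac{\bigl|\sum|X_k+Y_k|-\sum|X_k-Y_k|\bigr|}{\sum(|X_k|+|Y_k|)}\in[0,1].\tag{1}$$

They were tested on the system

$$x_{k+1}=f(x_k),\quad y_{k+1}=G(x_k,y_k)=f\bigl((1-\gamma)y_k+\gamma x_k\bigr),\quad f(x)=4\lambda x(1-x).\tag{2}$$

For $\lambda=0.95$ and 300 random initial conditions, the coefficient stayed at unity down to $\gamma\approx0.35$. It changed little under noise of intensity $10^{-5}$ or the distortion $y\to y+\sigma y^2$ of the record.

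Existing theory explains these observations only in part. Linearization [4, 5] gives the transverse exponent and its zero,

$$\Lambda_\perp=\Lambda+\ln(1-\gamma),\qquad\gamma_c=1-e^{-\Lambda}.\tag{3}$$

If $\Lambda_\perp<0$, the diagonal attracts a set of positive measure [6, 7]. This does not exclude a competing attractor, and riddled basins do occur for symmetrically coupled logistic maps [8]. Caby et al. [9] proved global convergence for (2), in equivalent variables, by a contraction estimate that needs $\gamma>0.7$ at $\lambda=0.95$. Such an estimate cannot reach $\gamma_c$, since the fixed point on the diagonal is transversally unstable for $\gamma<4/9$. Sharper results concern piecewise linear maps [10, 11] or logistic maps with independent random parameters [12]. We know of no earlier proof that (3) is the global threshold of (2) at a general chaotic parameter.

Put $c=1/2$, $c_1=f(c)$, $c_2=f(c_1)$ and $I=[c_2,c_1]$. Throughout, $0<\gamma<1$, and the master is in a regime of *single-band chaos*, meaning that:

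- every subinterval of $I$ is mapped onto $I$ by some iterate of $f$ (exactness);
- $f$ has an ergodic invariant probability $\mu$, equivalent to Lebesgue measure on $I$, with $\Lambda=\int\ln|f'|\,d\mu>0$.

Given the first condition, the second holds exactly when typical orbits have a positive Lyapunov exponent [13]. The two conditions hold for a set of $\lambda$ of positive measure [14], and for almost every $\lambda$ satisfying the first [15]. At the particular value $\lambda=0.95$, chaos is assumed in [3] and is known only numerically. The threshold found there corresponds to $\Lambda\approx0.43$.

**Theorem 1.** *For Lebesgue almost every $(x_0,y_0)\in[0,1]^2$:*

*(a) if $\gamma>\gamma_c$, then $k^{-1}\ln|y_k-x_k|\to\Lambda_\perp<0$;*

*(b) if $\gamma<\gamma_c$, then $y_k-x_k$ does not tend to zero.*

To describe robustness, replace the slave equation by

$$y_{k+1}=G_k(x_k,y_k),\qquad|G_k-G|\le\eta\ \text{ in }\ \Omega=\{|x|<2,\ |y|<2\}\subset\mathbb C^2.\tag{4}$$

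Here the $G_k$ are holomorphic in $\Omega$, are real at real points, map $[0,1]^2$ into $[0,1]$, and are chosen independently of $x_0$. Up to a constant factor in $\eta$, this includes the noise $x_k\to x_k+\eta(\omega_k-x_k)$ in the drive used in [3], for any sequence $\omega_k\in[0,1]$. It also includes fluctuations of $\gamma$, a mismatch in $\lambda$, and analytic distortions of the drive. Let $e_N=N^{-1}\sum_{k<N}|y_k-x_k|$.

**Theorem 2.** *Let $\gamma>\gamma_c$. For every $\alpha>0$ there are $\eta_0>0$ and $N_0$ such that $\int e_N\,d\mu(x_0)<\alpha$ for all $N\ge N_0$, all $y_0\in[0,1]$, and all perturbations (4) with $\eta\le\eta_0$.*

**Corollary.** *Let $\gamma>\gamma_c$. In system (2), each coefficient (1) tends to $1$ as $N\to\infty$ for almost every initial condition. Under a perturbation (4) and a distortion $y\to y+\sigma y^2$ of the record, $\int(1-\delta)\,d\mu(x_0)\to0$ as $\eta,\sigma\to0$ and $N\to\infty$, uniformly in $y_0$ and in the perturbation.*

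The proof follows the images of a horizontal segment and magnifies each image at the largest scale on which it stays bounded in the complex domain. The magnification is that of Zalcman's lemma [16]. Building invariant measures from images of curves goes back to Pesin and Sinai [17]; see also Burguet [18]. We do not assume that the master expands faster than the slave.

Let $F$ be the map (2), $\Delta$ the diagonal, and $z_k=y_k-x_k$. Then

$$z_{k+1}=z_k\bigl(b(x_k)-\kappa z_k\bigr),\qquad b=(1-\gamma)f',\quad\kappa=4\lambda(1-\gamma)^2.\tag{5}$$

Here $|b|\le4$ on $[0,1]$, $\kappa\le4$, and $b'$ is a constant with $|b'|\le8$. A neighboring orbit $(x_k+d_k,z_k+u_k)$ obeys

$$u_{k+1}=(a_k-\kappa u_k+b'd_k)u_k+b'z_kd_k,\qquad a_k=b(x_k)-2\kappa z_k.\tag{6}$$

Three elementary facts will be used.

(i) The square $I\times I$ is forward invariant, and every orbit with $0<x_0<1$ enters it. Indeed, $f\le c_1$, and below $c_2$ the map $f$ multiplies its argument by at least $4\lambda(1-c_2)>1$. So the master enters $I$. After that, the argument $w_k=(1-\gamma)y_k+\gamma x_k$ is at least $\max(y_k,\gamma c_2)$ whenever $y_k<c_2$, and the slave enters $I$ too.

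(ii) The Jacobian of $F$ is a nonzero polynomial, so preimages of null sets are null. In particular, almost every orbit has $z_k\ne0$ for all $k$.

(iii) If $x_0$ is $\mu$-typical and $z_k\ne0$ decays exponentially, then $k^{-1}\ln|z_k|\to\Lambda_\perp$. Indeed, $\ln|b(x_k)|=o(k)$, so $\sum|z_k/b(x_k)|<\infty$ and (5) applies.

Let $\hat\mu$ be the extension of $\mu$ to two-sided master orbits $\hat x$, and let $T$ be the shift. We quote the standard lemma on inverse branches [19, 20].

**Lemma 1.** *Fix $\beta>0$. For $\hat\mu$-almost every orbit there are $\rho,C>0$ and holomorphic branches $x_{-n}(\xi)$ of $f^{-n}$ on the disc $|\xi-x_0|<\rho$, with $f(x_{-n-1}(\xi))=x_{-n}(\xi)$ and*

$$|x_{-n}(\xi)-x_{-n}|\le Ce^{-(\Lambda-\beta)n}|\xi-x_0|.\tag{7}$$

The branches are univalent and real on the real axis. By Koebe's theorem their distortion on the disc of radius $\rho/2$ is uniformly bounded.

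**Lemma 2.** *Let $(x_k,y_k)$, $-N\le k\le0$, be an orbit in the unit square whose master satisfies (7). Suppose that numbers $A_k\ge|a_k|+\tau$, with $\tau>0$, satisfy*

$$\Bigl|\sum_{k=1}^i\ln A_{-k}-\chi i\Bigr|\le\ln C+\beta i\quad(i\le N),\qquad0<\chi\le\Lambda-5\beta.\tag{8}$$

*There is $t_0>0$, depending only on $\tau,\beta,\rho,C$, such that for $|\xi-x_0|\le t\le t_0$ the solution of (6) with $d_k=x_k(\xi)-x_k$ and $u_{-N}=0$ satisfies*

$$|u_{-j}|\le8C^3t\sum_{j<i\le N}e^{-2\beta i}|z_{-i}|.\tag{9}$$

*Proof.* As long as $4|u_k|+8|d_k|\le\tau$, equation (6) gives $|u_{k+1}|\le A_k|u_k|+8|z_kd_k|$. By (8), $\prod_{j<k<i}A_{-k}\le C^2e^{(\chi+2\beta)i}$. Together with (7), this gives (9). For small $t_0$, estimates (7) and (9) preserve the condition $4|u_k|+8|d_k|\le\tau$, which closes the induction. ∎

We first consider $\gamma>\gamma_c$. Choose $\tau>0$ with $\int\ln(|b|+\tau)\,d\mu<0$. For almost every $x$ the products $\prod_{k<n}(|b(x_k)|+\tau)$ decay exponentially. For such $x$, let $\varepsilon(x)$ be $\tau/4$ divided by their supremum over $n\ge0$. Otherwise put $\varepsilon(x)=0$. By (5), the inequality $|z_0|<\varepsilon(x_0)$ implies exponential decay of $z_k$. This is the local argument of [6, 7]. Define

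$$B=\{(x,y)\in I\times[0,1]:\ |z_n|<\varepsilon(x_n)\text{ for some }n\ge0\}.$$

Points of $B$ synchronize exponentially. Every vertical section of $B$ is open, and a point of $I\times[0,1]$ belongs to $B$ whenever its image does.

**Lemma 3.** *Every Lipschitz graph in $I\times I$ over a nondegenerate interval $J$ meets $B$ over a subset of $J$ of positive measure.*

*Proof.* We may replace the graph by its image over any subinterval on which an iterate of $f$ is a diffeomorphism. We first obtain a graph that touches $\Delta$.

Let $g:I\to[c,c_1]$ be the decreasing inverse branch of $f$, let $p$ be its fixed point, and put $K=[c,g(c)]$. The intervals $g^n(K)$ are nested and are mapped diffeomorphically onto $K$ by $f^n$. Their intersection is invariant, so by exactness it is $\{p\}$.

Exactness also gives $c_2<1-p$, since otherwise $f$ would interchange $[c_2,p]$ and $[p,c_1]$. Thus $p,g(1-p),g^2(1-p),\dots$ are distinct points that reach $p$ without passing through $c$. If the orbit of $c$ contains one of them, that orbit is finite. Hence one of them lies outside the orbit of $c$. By exactness it has a preimage in the interior of $J$, and the corresponding iterate has nonzero derivative there. So a subinterval of $J$ is mapped diffeomorphically onto some $g^n(K)$, and we may assume that $J=K$.

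At $x=c$ we have $x_2=c_2$, so $z_2\ge0$. At $x=g(c)$ we have $x_2=c_1$, so $z_2\le0$. Therefore $z_2$ vanishes at some point of $K$. There are three cases.

- If the point is interior, then $(f^2)'\ne0$ there.
- If it is $g(c)$, then $y_2=c_1$ forces $w_1=c=x_1$. So $z_1=0$, and $f'(g(c))\ne0$.
- If it is $c$, then $y_2=c_2$ forces $w_1\in\{c_1,1-c_1\}$. Since $w_1>c_2\ge1-c_1$, we get $w_1=c_1$. Hence $y_1=c_1$, $w_0=c$ and $z_0=0$.

In each case we obtain a graph with $|z(x)|\le R|x-x_*|$, $R\ge1$, on one side of a point $x_*$.

Take a short interval $J_0$ on that side with endpoint $x_*$, and put $J_n=f^n(J_0)$. Let $\ell_n=|J_n|$, $m_n=\max_{J_n}|x-c|$ and $q_n=\ell_n/m_n\le2$. Let $R_n$ be the maximum of $|z_n|$ along the curve divided by $\ell_n$.

If $c\notin J_n$, then $q_n\le1$ and $\ell_{n+1}=8\lambda m_n\ell_n(1-q_n/2)$. If $c\in J_n$, then $\ell_{n+1}=4\lambda m_n^2$. In both cases $\ell_{n+1}\ge8\lambda m_n\ell_n/(1+2q_n)$, and (5) gives

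$$R_{n+1}\le(1-\gamma)(1+2q_n)(1+R_nq_n/2)\,R_n.\tag{10}$$

When $R_n\le R$, the factor in (10) is at most $A=5(1+R)$. Choose $q_*$ so that the factor is at most $1-\gamma/2$ when $q_n\le q_*$ and $R_n\le AR$. Choose $k$ with $A(1-\gamma/2)^k\le1/2$.

If $\ell_n\le\ell_*$ and $q_n>q_*$, then $J_n$ lies within $\ell_*/q_*$ of $c$. The point $c$ is not periodic. Hence, for small $\ell_*$, such a step is followed by $k$ steps with $q_n\le q_*$, as long as the lengths stay at most $\ell_*$. Thus $R_n$ decays geometrically, at a rate independent of $J_0$, up to the first time that $\ell_n>\ell_*$.

This time is finite by exactness and tends to infinity as $|J_0|\to0$. We therefore obtain curves arbitrarily close to $\Delta$ over intervals longer than $\ell_*$. Since $\varepsilon>0$ almost everywhere, such a curve satisfies $|z_n|<\varepsilon(x_n)$ over a set of positive measure. Its preimage in $J_0$ has positive measure, because $f^n$ is Lipschitz. ∎

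For an open interval $J\subset I$ with rational endpoints, let $X_J$ be the set of $x\in I$ such that $\{x\}\times J$ misses $B$. Put $U=\bigcup_JX_J\times J$. These sets are Borel, and every vertical section of $B\cup U$ contains an open dense subset of $I$.

**Lemma 4.** *Every $F$-invariant probability $\nu$ on $I\times I$ with first marginal $\mu$ satisfies $\nu(B\setminus\Delta)=\nu(U)=0$.*

*Proof.* The first equality follows from Poincaré recurrence. Suppose $\nu(U)>0$. We may assume $\nu$ ergodic. By Egorov's theorem there are $J$, a compact $J'\subset J$, and $X'\subset X_J$ such that $\nu(X'\times J')>0$ and the density of $X_J$ tends to $1$ uniformly at the points of $X'$. A typical backward orbit visits $X'\times J'$ infinitely often.

We construct a Lipschitz graph over $|\xi-x_0|<t$ whose points have backward orbits $(x_{-n}(\xi),z_{-n}+u_{-n}(\xi))$ with $u_{-n}\to0$ uniformly. This is a local unstable curve in the sense of [21]. Let $\chi_0=\int\ln|a_0|\,d\nu\ge-\infty$.

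If $\chi_0<\Lambda$, choose $\tau$ so that $\chi=\int\ln(|a_0|+\tau)\,d\nu$ lies in $(0,\Lambda)$. By the ergodic theorem, Lemma 2 applies with $A_k=|a_k|+\tau$, for all $N$ with the same constants. By Montel's theorem its solutions converge along a subsequence $N\to\infty$. The limit is holomorphic in $\xi$, satisfies (9), and gives the graph.

If $\chi_0\ge\Lambda$, take $\beta=\Lambda/5$, put $u_0=0$, and solve (6) backwards for real $\xi$. The ergodic theorem gives $\prod_{k=i}^n|a_{-k}|\ge C^{-2}e^{\Lambda(n-i+1)-\beta n}$. In particular, $|a_{-n}|\ge C^{-2}e^{-\beta n}$. When $|u_{-n+1}|$ and $|d_{-n}|$ are small relative to $a_{-n}^2$, the quadratic equation (6) has a real root with

$$|u_{-n}|\le e^\beta\bigl(|u_{-n+1}|+8|d_{-n}|\bigr)/|a_{-n}|.$$

Iteration gives $|u_{-n}|\le8C^3t\,ne^{-3\beta n}$. For small $t$ this preserves the required smallness, so the construction continues for all $n$.

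Now consider the times $-n$ of the visits to $X'\times J'$. For large $n$ the pulled-back graph has its $y$-values in $J$. By uniform density and bounded distortion, the proportion of $\xi$ with $x_{-n}(\xi)\in X_J$ tends to $1$. Hence almost every point of the graph lies in $(I\times I)\setminus B$. By continuity the whole graph lies in $I\times I$, and this contradicts Lemma 3. ∎

*Proof of Theorem 2.* Take sequences $\eta_j\to0$ and $N_j\to\infty$, with arbitrary perturbations and initial values $y_0$. We omit the index $j$ where possible.

Regard $P_n(x)=(x_n,y_n)$ as a function of the complex initial value $x=x_0$. Let $V_n$ be the open set on which $P_0,\dots,P_n$ all take values in $\Omega$. For $x\in I$ put

$$r_n(x)=\operatorname{dist}(x,\mathbb C\setminus V_n),\qquad s_{n,x}(t)=P_n\bigl(x+r_n(x)t\bigr),\quad|t|<1.$$

The function $r_n$ is 1-Lipschitz, and $r_0\ge1$. The curves $s_{n,x}$ belong to the compact space of holomorphic maps $s=(s_1,s_2)$ from the unit disc to $\overline\Omega$ that are real on the real axis. Put $h(s)=|s_1'(0)|$. By Cauchy's estimate,

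$$h_n(x):=h(s_{n,x})=r_n(x)\,|(f^n)'(x)|\le2.$$

So $r_n\to0$ almost everywhere, uniformly in $j$.

Let $\Pi_j$ be the law of $s_{n,x}$ when $x$ has law $\mu$ and $n$ is uniform on $\{0,\dots,N_j-1\}$. Pass to a subsequence with $\Pi_j\to\Pi$, and let $\nu$ be the law of $s(0)$ under $\Pi$. This measure is $F$-invariant and has first marginal $\mu$. By (i) it is carried by $I\times I$. It suffices to prove $\nu(\Delta)=1$, because $\int e_{N_j}d\mu\to\int|y-x|\,d\nu$.

*Nonconstant limit curves lie in the diagonal.* Fix $t\in(-1,1)$. The map $\psi(x)=x+r_n(x)t$ is increasing, with slope at least $1-|t|$. The measure of the set where $\psi(x)\notin I$ tends to zero as $n\to\infty$. Since $\mu$ is equivalent to Lebesgue measure, for every $\alpha>0$ there is $M$, independent of $n$ and $j$, such that

$$\int_{\psi\in I}\phi\circ\psi\,d\mu\le M\int\phi\,d\mu+\alpha$$

for all Borel $\phi:I\to[0,1]$. Apply this to $\phi=\varphi\circ P_n$, with $\varphi$ continuous and $0\le\varphi\le1$, and pass to the limit:

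$$\int\varphi(s(t))\,d\Pi\le M\int\varphi\,d\nu+\alpha.\tag{11}$$

The inequality extends to Borel $\varphi$, so the law of $s(t)$ is absolutely continuous with respect to $\nu$. By Lemma 4 and Fubini's theorem, $\Pi$-almost every curve maps $(-1,1)$ into $I\times I$ and avoids $(B\setminus\Delta)\cup U$ for almost all real $t$.

For such a curve, it is impossible that $s_1$ is constant and $s_2$ is not. The curve would then cover a vertical segment, in which $(B\setminus\Delta)\cup U$ contains an open set. If $s_1$ is nonconstant, a subarc is a Lipschitz graph. By Lemma 3, $s(t)\in B$ for a set of $t$ of positive measure. Almost all of these points lie in $\Delta$, so $s_1\equiv s_2$ by analyticity. It remains to show that constant curves have measure zero. We prove that $\Pi(H)=0$, where $H=\{h=0\}$.

*Almost every curve in $H$ is constant.* Given $\alpha>0$, Lemma 1 provides $\rho>0$ with the following property. For each $n$, outside a set of $x$ of measure $\alpha$, a univalent branch of $f^{-n}$ on the $\rho$-disc about $x_n$ sends $x_n$ to $x$. By Koebe's quarter theorem and the Schwarz lemma,

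$$|f^n(x+v)-x_n|\le4|(f^n)'(x)\,v|\quad\text{whenever}\quad4|(f^n)'(x)\,v|<\rho.$$

So the open set of curves with $h<\rho/4$ and $\max_{|t|\le1/2}|s_1(t)-s_1(0)|>2h$ has measure at most $\alpha$ under every $\Pi_j$, and hence under $\Pi$. It contains all curves in $H$ with nonconstant $s_1$. Thus $s_1$ is constant almost everywhere on $H$, and then so is $s$.

*The expansion of the master leaves no mass on $H$.* The maps $(f,G_k)$ have a common Lipschitz constant $C_0\ge1$ on the complex $1/2$-neighborhood of $[0,1]^2$, in the maximum norm. So a point within $C_0^{-L}/2$ of a real orbit stays in $\Omega$ for $L$ more steps. With the Schwarz lemma this gives $r_{n+1}\ge e^{-c_0}r_n$ for a constant $c_0$. It also gives $r_{n+L}\ge r_n/2$ whenever $\theta(s_{n,x})<1$, where

$$\theta(s)=\min\Bigl\{1,\ 2C_0^L\max_{|t|\le1/2}\|s(t)-s(0)\|\Bigr\}.$$

Consequently,

$$\ln h_{n+L}-\ln h_n\ge W(s_{n,x}),\qquad W(s)=\ln|(f^L)'(s_1(0))|-\ln2-Lc_0\theta(s).\tag{12}$$

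For $M>0$ define

$$D_M=\min(\ln h+W,-M)-\min(\ln h,-M),$$

with $D_M=W$ on $H$. By (12), $D_M(s_{n,x})$ is at most the increment of $\min(\ln h_n,-M)$ over $L$ steps. These increments telescope. The final terms are negative, and the first $L$ terms are bounded in $L^1(\mu)$ uniformly in $j$. Hence $\int D_M\,d\Pi_j\le O(1/N_j)$.

The function $D_M$ is continuous $\Pi$-almost everywhere. It is dominated by an integrable function of $s_1(0)$, whose law is always $\mu$. Therefore $\int D_M\,d\Pi\le0$. Letting $M\to\infty$ gives $\int_HW\,d\Pi\le0$. Since $\theta=0$ almost everywhere on $H$,

$$\Lambda\,\Pi(H)\le\frac{\ln2}{L}+\int\Bigl|\frac1L\ln|(f^L)'|-\Lambda\Bigr|\,d\mu.$$

The right side tends to zero as $L\to\infty$, by the ergodic theorem. Thus $\Pi(H)=0$ and $\nu(\Delta)=1$. ∎

*Proof of Theorem 1(a).* Fix $y_0$ and let $E=\{x\in I:(x,y_0)\notin B\}$. On $E$ we have $|z_k|\ge\varepsilon(x_k)$ for all $k$. The ergodic theorem and Theorem 2, with $\eta=0$, give

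$$\mu(E)\int\varepsilon\,d\mu\le\lim_{N\to\infty}\int e_N\,d\mu=0.$$

So $B$ has full measure in $I\times[0,1]$. Facts (i)–(iii) finish the proof. ∎

We now turn to $\gamma<\gamma_c$, where $\Lambda_\perp>0$. Linear instability alone is not enough, because the factor $b(x_k)-\kappa z_k$ in (5) can vanish and throw the orbit back toward the diagonal. The next lemma uses a stationarity argument of the kind found in renewal theory [22].

**Lemma 5.** *For every $\alpha>0$ there is $\varepsilon_1>0$ with the following property. For each sufficiently small $\zeta>0$, outside a set of $x_0\in I$ of Lebesgue measure less than $\alpha$, every solution of (5) with $\zeta/2\le|z_0|\le2\zeta$ satisfies $\sup_n|z_n|\ge\varepsilon_1$.*

*Proof.* On two-sided orbits define $S_0=0$ and $S_{n+1}-S_n=\ln|b(x_n)|$. Then $S_n/n\to\Lambda_\perp$ as $n\to\pm\infty$. The sum $Q(\hat x)=\sum_{j<0}e^{S_j}/|b(x_j)|$ is finite almost surely. Choose $C$ with $\hat\mu(Q\le C)>0$, and call a time $n$ *marked* if $Q(T^n\hat x)\le C$. We claim that

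$$\sup_v\ \hat\mu\{\text{no marked }n\text{ has }S_n\in[v-K,v]\}\to0\quad\text{as }K\to\infty.\tag{13}$$

The invertible map $(\hat x,u)\mapsto(T\hat x,u+S_1)$ preserves $\hat\mu\times du$ and commutes with translations of $u$. For each $v$, the set $\{u>v\ge u+S_j\text{ for all }j<0\}$ meets almost every orbit exactly once. Its measure is at most $\ln4$. Restriction to it defines a finite measure $m$ on the invariant sets. This measure does not depend on the choice of fundamental domain, so it is translation invariant.

Let $A_K$ be the invariant set where no marked $n$ has $u+S_n\in[-K,0]$. These sets decrease to a null set, so $m(A_K)\to0$. On invariant sets, the finite measure $(\hat\mu\times du)(\,\cdot\cap\{0\le u\le1\})$ is absolutely continuous with respect to $m$. It therefore tends to zero uniformly over the translates of $A_K$. If no marked $n$ has $S_n\in[v-K-1,v]$, then $\{\hat x\}\times[0,1]\subset A_K+v$. This proves (13).

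Fix a large $K$, and define $v$ by $16\kappa C\zeta e^v=1$. For small $\zeta$, the event $\sup_{n\le0}S_n\ge v-K$ has small probability. So, outside a set of small measure, there is a marked $n>0$ with $S_n\in[v-K,v]$. For this $n$,

$$\kappa|z_0|\sum_{0\le j<n}e^{S_j}/|b(x_j)|\le2\kappa\zeta Ce^v=1/8.$$

Induction in (5) shows that $|z_j|/(|z_0|e^{S_j})\in[1/2,2]$ for $j\le n$. Hence $|z_n|\ge e^{-K}/(64\kappa C)=:\varepsilon_1$. The conclusion does not involve the past of $x_0$, and a set of small $\mu$-measure has small Lebesgue measure. ∎

*Proof of Theorem 1(b).* Since $0<\Lambda_\perp<\Lambda$, we can choose $0<\tau\le1$ so that $\chi=\int\ln(|b|+2\tau)\,d\mu$ lies in $(0,\Lambda)$. Put $\beta=(\Lambda-\chi)/5<1$.

Suppose that $z_k\to0$ on a set of positive measure. Shift time, and use (i), (ii), and the theorems of Fubini and Egorov. We obtain a number $z_0$ and a set $E\subset I$ of positive measure such that the orbits from $(x,x+z_0)$, $x\in E$, satisfy $0<|z_k|\le\tau/8$ for all $k$, and $z_k\to0$ uniformly.

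Take a typical density point $x_0$ of $E$, together with a typical past. By (iii), $\limsup k^{-1}\ln|z_k|=0$.

Put $A_k=|b(x_k)|+2\tau$, so that $A_k\ge|a_k|+\tau$. Choose $\rho$ and $C$ so that (7) and (8) hold on a set $\Gamma$ with $\hat\mu(\Gamma)>1-\beta/4$. As in Pliss's lemma [23], consider the record times of

$$\Phi_n=\ln|z_n|+\beta n-3\,\#\{1\le k\le n:T^k\hat x\notin\Gamma\}.$$

This sequence is unbounded above, so it has infinitely many strict records. Since $|z_n|\le5|z_{n-1}|$, it decreases whenever $T^n\hat x\notin\Gamma$. At a record time $n$ we therefore have

$$T^n\hat x\in\Gamma,\qquad|z_{n-i}|\le e^{\beta i}|z_n|\quad(i\le n).$$

Apply Lemma 2 to the orbit segment ending at $n$. It gives $t>0$, independent of $n$, with the following property. The interval $(x_n-t,x_n+t)$ pulls back to a small interval about $x_0$, and on the latter all orbits with initial mismatch $z_0$ have time-$n$ mismatch within $|z_n|/2$ of $z_n$.

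By density and bounded distortion, the points of $(x_n-t,x_n+t)$ that come from $E$ have measure $2t-o(1)$. Lemma 5, with $\alpha=t$ and $\zeta=|z_n|$, shows that some of them later reach the fixed level $\varepsilon_1$. For large $n$ this contradicts the uniform convergence on $E$. ∎

*Proof of the Corollary.* Since $|X+Y|+|X-Y|\ge|X|+|Y|$,

$$1-\delta\le2\sum|X_k-Y_k|\Big/\sum|X_k|.$$

The polynomials $x-\int x\,d\mu$, $f(x)-x$ and $f(f(x))-2f(x)+x$ are nonzero. By the ergodic theorem, for almost every $x_0$ and large $N$, both $\bar x$ and $N^{-1}\sum|X_k|$ exceed a fixed positive constant. The formulas for $X_k$ and $Y_k$ are Lipschitz in the samples and their mean while that mean is bounded below. Hence

$$1-\delta\le C\,(e_{N+2}+|\sigma|)$$

for a constant $C$. This bound is trivial when the bracket is not small. Theorems 1(a) and 2 complete the proof. ∎

The single-band hypothesis cannot be omitted. For many-band chaos near the accumulation point of period doubling, $\Lambda$ and $\gamma_c$ are arbitrarily small. There, however, $f$ maps each of two disjoint closed intervals into the interior of the other. This keeps the master and the slave in antiphase for all $\gamma$ below a fixed positive bound.

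In conclusion, the value $\gamma_c=1-e^{-\Lambda}$ separates almost sure synchronization from its almost sure absence in system (2), for every regime of single-band chaos. Above it, no competing attractor has a basin of positive measure. The plateau $\delta=1$ and its robustness, observed in [3] for one parameter value and particular perturbations, hold for all $\gamma>\gamma_c$ and for the whole class (4). The case $\gamma=\gamma_c$ has not been treated. Below the threshold we have excluded convergence to the diagonal, but we have not proved that the time-averaged coefficient $\delta$ stays below unity. The shape of that part of the curve remains to be determined.

**References**

1. A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization* (Cambridge Univ. Press, 2001).
2. A. Shabunin, V. Demidov, V. Astakhov, and V. Anishchenko, Phys. Rev. E **65**, 056215 (2002).
3. A. V. Makarenko, arXiv:1108.5658 (2011).
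4. H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69**, 32 (1983).
5. L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).
6. J. C. Alexander, J. A. Yorke, Z. You, and I. Kan, Int. J. Bifurcation Chaos **2**, 795 (1992).
7. P. Ashwin, J. Buescu, and I. Stewart, Nonlinearity **9**, 703 (1996).
8. Yu. L. Maistrenko, V. L. Maistrenko, A. Popovich, and E. Mosekilde, Phys. Rev. E **57**, 2713 (1998).
9. T. Caby, M. Gianfelice, B. Saussol, and S. Vaienti, arXiv:2210.07941 (2022).
10. M. Hasler and Yu. L. Maistrenko, IEEE Trans. Circuits Syst. I **44**, 856 (1997).
11. J. Zhang and Y. Wang, arXiv:2507.14646 (2025).
12. N. Abbasi, M. Gharaei, and A. J. Homburg, Nonlinearity **31**, 3880 (2018).
13. G. Keller, Ergodic Theory Dynam. Systems **10**, 717 (1990).
14. M. V. Jakobson, Commun. Math. Phys. **81**, 39 (1981).
15. M. Lyubich, Ann. Math. **156**, 1 (2002).
16. L. Zalcman, Amer. Math. Monthly **82**, 813 (1975).
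17. Ya. B. Pesin and Ya. G. Sinai, Ergodic Theory Dynam. Systems **2**, 417 (1982).
18. D. Burguet, Invent. Math. **235**, 1019 (2024).
19. F. Ledrappier, Ergodic Theory Dynam. Systems **1**, 77 (1981).
20. F. Przytycki and M. Urbański, *Conformal Fractals: Ergodic Theory Methods* (Cambridge Univ. Press, 2010), Chap. 11.
21. D. Ruelle, Publ. Math. IHÉS **50**, 27 (1979).
22. H. C. P. Berbee, *Random Walks with Stationary Increments and Renewal Theory* (Math. Centrum, Amsterdam, 1979).
23. V. A. Pliss, Differ. Uravn. **8**, 268 (1972).
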